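\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ih}{IH}
\DeclareMathOperator{\ic}{IC}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Duality in real intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
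We determine the codimensions of singular strata for which the real intersection homology of McCrory and Parusi\'nski satisfies Poincar\'e duality. We also enlarge their chain complex in two ways, so that the resulting groups are dually paired for every real algebraic variety.
\end{abstract}

\maketitle

Let $X$ be a real algebraic variety of dimension $n$. In response to a problem of Goresky and MacPherson (\cite{gm3}, Problem 7), McCrory and Parusi\'nski \cite{rih} defined groups $\ih_k(X)$ with $\Z/2$ coefficients, using semialgebraic chains that are generically arc-symmetric where they cross strata of odd codimension. They proved that the intersection pairing $\ih^c_k(X)\times\ih^{cl}_{n-k}(X)\to\Z/2$ is nonsingular when the singularities of $X$ are isolated (\cite{rih}, Theorem 6.1). In \cite{rih2} they showed, by a parity obstruction in dimension 3, that it is not always nonsingular. Here we find the exact range of their duality theorem.

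Let $\Omega$ be a set of positive integers. We say that $X$ has \emph{type} $\Omega$ if it has a stratification, adapted to some resolution, whose singular strata have codimensions in $\Omega$. We prove that \emph{the intersection pairing is nonsingular for all varieties of type $\Omega$ if and only if $\Omega$ contains no pair $2\le c'<c$ with $c$ odd} (Corollary \ref{types} and Theorem \ref{counter}). Isolated singularities are the case $\Omega=\{n\}$. In general we may allow strata of codimension 1, of one further codimension $c$, and of all even codimensions greater than $c$. We also prove that, for $0\le s<n$, duality holds for all $n$-dimensional varieties with singular locus of dimension at most $s$ if and only if $s=0$, or $s=1$ and $n$ is even (Corollary \ref{ns}).

The hypothesis on the singularities can be removed altogether if we use two groups, as in the classical theory. Replacing arc-symmetry by a lifting condition, we define chain complexes with homology $\ih^-_k(X)$ and $\ih^+_k(X)$, and maps $\ih_k(X)\to\ih_k^-(X)\to\ih_k^+(X)$. Both new groups are finite dimensional, and both give the homology of any small resolution. We prove that \emph{for every $X$, transverse intersection of cycles is a nonsingular pairing between $\ih^-$ and $\ih^+$} (Theorem \ref{duality}). The groups of \cite{rih} satisfy duality on all open sets exactly when the three theories coincide (Theorem \ref{criterion}). Moreover, $\ih^-=\ih^+$ for all varieties of type $\Omega$ if and only if no odd element of $\Omega$ exceeds an even one. For every other $\Omega$ there is a variety of that type on which the Goresky--MacPherson sheaf, defined off a finite set, has no self-dual extension at all.

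Self-dual theories of a different kind are due to van Hamel \cite{vanhamel} and Hone \cite{hone}. Van Hamel's group is not graded, and Hone's complex, a direct summand of the direct image of a resolution, need not satisfy perversity conditions. The complexes of sheaves in our proofs are of the kind studied in \cite{banagl} and \cite{ablmp}. We obtain them from a resolution by a variant of Kashiwara's self-dual truncation \cite{kashiwara}.

\section{Allowable chains and resolutions}\label{Chains}

We use the terminology of \cite{bcr}. Varieties are affine, which includes the projective ones. All sets, neighborhoods and chains are semialgebraic, and coefficients are in $\Z/2$. A set of negative dimension is empty.

A \emph{resolution} of $X$ is a proper regular map $\pi:\wt X\to X$, with $\wt X$ nonsingular of pure dimension $n$, that is an isomorphism over the complement of a subvariety $Y$ with $\dim Y<n$ and $\dim\pi\inv(Y)<n$. An \emph{adapted stratification} is a finite partition of $X$ into connected Nash submanifolds with three properties: it is a topological stratification in the sense of \cite{gm2} (for instance a Whitney stratification), $\pi$ is a topological fiber bundle over each stratum, and $\pi$ is an isomorphism over the union $U$ of the $n$-dimensional strata. The remaining strata $S$ are called \emph{singular}, and they are \emph{odd} or \emph{even} according to the parity of $\codim S=n-\dim S$. We say $\pi$ is \emph{small over} $S$ if its fibers over $S$ have dimension less than $\frac12\codim S$. The \emph{star} of $S$ is the open set formed by the strata whose closures contain $S$.

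An adapted stratification is \emph{fine} if it is good in the sense of \cite{rih} (\S1) and it refines the target stratification of a Whitney stratification of the map $\pi$ (\cite{smt}, I.1.7). Fine stratifications are Whitney stratifications, and every adapted stratification has a fine refinement (\cite{rih}, Corollary 1.4). Chain complexes will always be defined using a fine stratification.

Let $V\subset X$ be open. A closed subset $B$ of $V$ is \emph{$k$-allowable} if $\dim B\le k$ and
\begin{equation}\label{allow}
\dim(B\cap S)<k-\tfrac12\codim S
\end{equation}
for all singular strata $S$. It is \emph{weakly $k$-allowable} if this holds with $\le$ in \eqref{allow}.

We consider $k$-chains $C$ of $V\cap U$ with closed support. The boundary $\p C$ is taken in $V\cap U$, and $|C|$ denotes the closure in $V$ of the support. The \emph{pseudoboundary} $\Sigma C$ is the closed set of points at which $|C|$ is not arc-symmetric in dimension $k$ (\cite{rih}, \S2); the properties we need are in the Appendix. A \emph{lift} of $C$ is a $k$-chain $\wt C$ of $\pi\inv(V)$ that restricts to $C$ over $U$, such that $\pi|\wt C|$ is weakly $k$-allowable and $\pi|\p\wt C|$ is weakly $(k-1)$-allowable. The lift is \emph{strict} if $\pi|\wt C|$ is $k$-allowable. Among the chains $C$ such that $|C|$ is $k$-allowable, we define three subgroups:
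\begin{align*}
A_k(V)&=\{C\ ;\ \Sigma C\text{ is weakly $(k-1)$-allowable}\},\\
A^-_k(V)&=\{C\ ;\ C\text{ has a strict lift}\},\\
A^+_k(V)&=\{C\ ;\ C\text{ has a lift}\}.
\end{align*}
Let $\ic_k(V)=\{C\in A_k(V)\ ;\ \p C\in A_{k-1}(V)\}$, and define $\ic^\pm_k(V)$ in the same way. The homology groups are written $\ih^{cl}_k(V)$ and $\ih^{\pm,cl}_k(V)$. Those of the subcomplexes of chains with $|C|$ compact are written $\ih^c_k(V)$ and $\ih^{\pm,c}_k(V)$.

The conditions defining $A_k$ are the two perversity conditions of \cite{rih}. The boundary in $V$ of the closure of $C\in A_k(V)$ lies in $\Sigma C$, so it has no component in $V\setminus U$, and it equals the closure of $\p C$. Thus $\ih^c_k(X)$ and $\ih^{cl}_k(X)$ are the groups of McCrory and Parusi\'nski. By Lemma \ref{nash}\,(c), the strict transform of $C\in A_k(V)$ is a strict lift. Therefore
$$\ic(V)\subset\ic^-(V)\subset\ic^+(V).$$

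\begin{lem}\label{cut}
The following statements hold for $\ic$ and $A$, and also for $\ic^\pm$ and $A^\pm$.

(a) Let $N\subset V$ be open, let $Z\subset N$ be closed in $V$, and let $C\in\ic_k(N)$. There is $C'\in\ic_k(V)$ with $|C'|\subset|C|$ and $C'=C$ near $Z$.

(b) If $Y\subset V\setminus U$ is weakly $(k-1)$-allowable, then $A_k(V\setminus Y)=A_k(V)$.
\end{lem}

\begin{proof}
(a) By Efroymson's approximation theorem (\cite{bcr}, \S8.8) there is a Nash function $f$ on a neighborhood of $V$ in the ambient space with $f>\frac23$ on $Z$ and $f<\frac13$ on $V\setminus N$. Take a generic $a\in(\frac13,\frac23)$, and put $C'=C\cap\{f\ge a\}$ and $C''=C\cap\{f=a\}$. Then $\p C'=(\p C)'+C''$. Intersection with $\{f=a\}$ lowers the dimension of each of the finitely many sets under consideration. We have $\Sigma C'\subset\Sigma C\cup(|C|\cap\{f=a\})$, and likewise for $\p C$. By Lemma \ref{nash}\,(d), $\Sigma C''\subset\Sigma C\cap\{f=a\}$. So $C'\in\ic_k(V)$. If $\wt C$ and $\wt D$ are (strict) lifts of $C$ and $\p C$, we cut them by $f\pi$ in the same way. Then $\wt C'$ and $\wt D'+\wt C''$ are (strict) lifts of $C'$ and $\p C'$.

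(b) Passing to closures enlarges $|C|$, $\Sigma C$, $\pi|\wt C|$ and $\pi|\p\wt C|$ only by subsets of $Y$.
\end{proof}

By (a), the compactly supported chains fit into an exact sequence, natural in $V$,
\begin{equation}\label{compact}
0\to\ic^c(V)\to\ic(X)\to\varinjlim\ic(X\setminus K)\to0,
\end{equation}
where $K$ runs over the compact subsets of $V$. The same holds for $\ic^\pm$. So natural quasi-isomorphisms for closed supports on all open sets give natural quasi-isomorphisms for compact supports.

\section{Intermediate complexes}

Fix an adapted stratification, and let $D$ be the bounded derived category of sheaves constructible with respect to it. For $F\in D$ let $F^\vee$ be the Verdier dual shifted by $[-n]$, so that $H^q(V;F^\vee)=H^{n-q}_c(V;F)^*$. We write $i:S\to X$ for the inclusion of a singular stratum and $c$ for its codimension. Define two full subcategories by the degrees in which cohomology sheaves may be nonzero:
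\begin{align*}
D^<&:\quad F|U\text{ in degrees }\le0,\quad\text{every }i^*F\text{ in degrees }<c/2;\\
D^>&:\quad F|U\text{ in degrees }\ge0,\quad\text{every }i^!F\text{ in degrees }>c/2.
\end{align*}
They are exchanged by duality. Each is one half of a glued $t$-structure (\cite{bbd}, \S2.1), so there are truncation functors $\tau^<:D\to D^<$ and $\tau^>:D\to D^>$, characterized by distinguished triangles
$$\tau^<F\to F\to F',\qquad F''\to F\to\tau^>F,$$
in which
\begin{align}
&F'|U\text{ is in degrees }>0,\quad i^!F'\text{ is in degrees }\ge c/2,\label{prime}\\
&F''|U\text{ is in degrees }<0,\quad i^*F''\text{ is in degrees }\le c/2.\label{second}
\end{align}
All four conditions persist under refinement of the stratification and restriction to open sets. So the truncations are compatible with both operations. The second triangle and \eqref{second} show that $\tau^>$ preserves $D^<$. Dually, $\tau^<$ preserves $D^>$.

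\begin{lem}\label{rigid}
If $F\in D^<$ and $G\in D^>$, a morphism $F\to G$ that vanishes on $U$ is zero.
\end{lem}
\begin{proof}
Add the singular strata one at a time, in order of increasing codimension. At each step the kernel of restriction is a quotient of $\Hom(i^*F,i^!G)=0$.
\end{proof}

We call $F$ an \emph{intermediate complex} if $F\in D^<\cap D^>$ and $F|U=\Z/2$. For a singular stratum $S$, let $j$ be the inclusion of the complement of $S$ in its star, and let $p$ be the largest integer less than $c/2$. Define local systems on $S$ by
$$W_S(F)=\mc H^p(i^*F),\qquad L_S(F)=\mc H^p(i^*Rj_*j^*F).$$
The map $i^*F\to i^*Rj_*j^*F$ is an isomorphism in degrees less than $p$, and we have an exact sequence
\begin{equation}\label{WL}
0\to W_S(F)\to L_S(F)\to\mc H^{p+1}(i^!F)\to0 .
\end{equation}
If $S$ is even, then $W_S(F)=L_S(F)$. If $S$ is odd, the last term is dual to $W_S(F^\vee)$, so
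\begin{equation}\label{rank}
\rank W_S(F)+\rank W_S(F^\vee)=\rank L_S(F).
\end{equation}
Suppose a morphism $F\to G$ of intermediate complexes is an isomorphism on the complement of $S$ in its star. Then $W_S(F)\subset W_S(G)$, and on the star
\begin{equation}\label{cone}
\operatorname{Cone}(F\to G)=i_*\bigl(W_S(G)/W_S(F)\bigr)[-p].
\end{equation}

Now let $P=R\pi_*\Z/2$. It is self-dual, since $\wt X$ is a manifold and $\pi$ is proper. We define intermediate complexes
$$F^-=\tau^>\tau^<P,\qquad F^+=\tau^<\tau^>P.$$
By \eqref{second}, for every odd stratum $S$,
\begin{equation}\label{onto}
\mc H^p(i^*\tau^<P)\to W_S(F^-)\text{ is surjective.}
\end{equation}

\begin{prop}\label{Fpm}
(a) $(F^-)^\vee=F^+$, and there is a unique morphism $F^-\to F^+$ that is the identity on $U$.

(b) Up to unique isomorphism, $F^-$ and $F^+$ are independent of the resolution.

(c) If $\pi$ is small, then $F^-=F^+=P$.

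(d) The morphism $F^-\to F^+$ is an isomorphism if all singular strata are odd, or if $\pi$ is small over all singular strata except one closed odd stratum.
\end{prop}

\begin{proof}
(a) Duality exchanges $\tau^<$ and $\tau^>$. The composition $\tau^<P\to P\to\tau^>P$ factors through $F^+$, and then through $F^-$, by the adjunction properties of truncation. Uniqueness is Lemma \ref{rigid}.

(b) We use the splitting argument of \cite{hw} and \cite{hone}. Two resolutions are dominated by a third, so consider a resolution $\pi\circ\beta$, with direct image $P_1$. The Gysin map of $\beta$ is a left inverse of $\Z/2\to R\beta_*\Z/2$. So, for a stratification adapted to both resolutions, $P_1=P\oplus Q$ with $Q|U=0$. By Lemma \ref{rigid}, $\tau^>\tau^<Q=\tau^<\tau^>Q=0$.

(c) The stalks of $P$ are the cohomology groups of the fibers, so $P\in D^<$. By duality $P\in D^>$.

(d) In both cases $i^!P'$ can be nonzero only on odd strata, so $P'\in D^>$ by \eqref{prime}. Let $Q$ be the cone of the composition $(\tau^<P)''\to\tau^<P\to P$. The octahedral axiom gives a triangle $F^-\to Q\to P'$. Hence $Q\in D^>$, and so $Q=\tau^>P$. The same triangle now shows that $F^-=\tau^<Q=F^+$.
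\end{proof}

\section{Chains and sheaves}

From now on we write $q=n-k$, and $H_B$ denotes cohomology with supports in the trace of $B$. We will use the fact that a closed set has arbitrarily small open neighborhoods with the same cohomology, with coefficients in a given constructible complex. Open stars in barycentric subdivisions of triangulations have this property. The first two lemmas hold for any adapted stratification.

\begin{lem}\label{purity}
Let $G\in D^>$ with $G|U=\Z/2$, and let $B\subset V$ be weakly $k$-allowable.

(a) $H^l_B(V;G)=0$ for $l<q$, and $H^q_B(V;G)$ injects into $H^q_B(V\cap U)$, the group of $k$-cycles of $B\cap U$.

(b) Let $B'\subset B$ be weakly $(k-1)$-allowable, let $u\in H^q_B(V\setminus B';G)$, and let $C$ be the $k$-chain defined by $u|U$. Then $u$ comes from a unique class $[C]\in H^q_{|C|}(V\setminus|\p C|;G)$.

(c) If $B$ is $k$-allowable, then $H^q_B(V;\tau^<F)\to H^q_B(V;F)$ is surjective for all $F\in D$.
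\end{lem}

\begin{proof}
The cohomology of a local system on a manifold, with supports in a set of codimension $r$, vanishes in degrees less than $r$. Now $B\cap S$ has codimension at least $q-c/2$ in $S$, and $i^!G$ is in degrees greater than $c/2$. So $H^l_B(V\cap S;i^!G)=0$ for $l\le q$, and (a) follows by adding strata one at a time. The same count with \eqref{allow} and \eqref{prime} gives $H^q_B(V;F')=0$, which proves (c).

In (b), the class $u$ vanishes off $|C|$ by (a), so it comes from $H^q_{|C|}(V\setminus B';G)$. The obstruction to extending this class lies in $H^{q+1}_{B'\cap|C|}(V\setminus|\p C|;G)$. Its restriction to $U$ is zero, so it is zero by (a). Uniqueness also follows from (a).
\end{proof}

The next lemma is a version of the basic sets of Goresky and MacPherson \cite{gm1}.

\begin{lem}\label{vanish}
Let $Y\subset X$ be locally closed, with $\dim(Y\cap S)\le\nu-\codim S$ for all strata $S$. Let $G\in D^<$ and $r\in\Z$. There is a closed subset $Q$ of $Y$, satisfying the inequalities for a $(\nu-r)$-allowable set, such that $H^l(Y\setminus Q;G)=0$ for $l\ge r$. The same holds for $G=P''$, with the weak inequalities.
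\end{lem}

\begin{proof}
Let $p(\gamma)=\max(0,\lceil\gamma/2\rceil-1)$ in the first case and $p(\gamma)=\lfloor\gamma/2\rfloor$ in the second. Both $p(\gamma)$ and $\gamma-p(\gamma)$ are nondecreasing, and on a stratum of codimension $c\ge0$ the stalks of $G$ are in degrees at most $p(c)$.

By Hardt triviality at infinity, $Y$ is obtained from a compact set $\overline Y$ by removing a boundary that has a collar compatible with the strata. Extend the strata along the collar. The direct image $\overline G$ of $G|Y$ is constant along the collar lines, so it satisfies the same stalk bounds. Triangulate $\overline Y$ compatibly with its boundary and strata. For a simplex $\sigma$ put $\gamma(\sigma)=\nu-\dim\sigma$. This is at least the codimension $c$ of the stratum containing the interior of $\sigma$.

Define $I\subset\{0,\dots,\nu\}$ by descending induction. With $N(\gamma)=\#(I\cap[\gamma,\nu])$, let $\gamma\in I$ if and only if $N(\gamma+1)<r-p(\gamma)$. Then $N(\gamma)\le r-p(\gamma)$ for $\gamma\in I$, and $N(\gamma)\ge r-p(\gamma)$ for $\gamma\notin I$. Let $R$ and $\overline Q$ be the full subcomplexes of the barycentric subdivision spanned by the barycenters with $\gamma\in I$ and with $\gamma\notin I$, respectively.

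An open simplex $\sigma$ meets $\overline Q$ only if $\gamma=\gamma(\sigma)\notin I$, and then in dimension at most
$$\nu-\gamma-N(\gamma)\le\nu-r-(\gamma-p(\gamma))\le\nu-r-(c-p(c)).$$
So $Q=\overline Q\cap Y$ satisfies the required inequalities. An open simplex meets $R$ only if $\gamma\in I$, and then in dimension at most $N(\gamma)-1\le r-1-p(c)$. Hence $H^l(R;\overline G)=0$ for $l\ge r$. Finally $\overline Y\setminus\overline Q$ is the open star of $R$, so $H^l(Y\setminus Q;G)=H^l(\overline Y\setminus\overline Q;\overline G)=H^l(R;\overline G)$.
\end{proof}

For an intermediate complex $F$, let $\ic^F_k(V)$ be the group of $k$-chains $C$ such that $|C|$ is $k$-allowable, $|\p C|$ is $(k-1)$-allowable, and the class of $C$ on $U$ extends to a class $[C]\in H^q_{|C|}(V\setminus|\p C|;F)$.

\begin{prop}\label{cousin}
The groups $\ic^F_k(V)$ form a complex, which is quasi-isomorphic to $R\Gamma(V;F)$, naturally in $V$. A $k$-cycle $C$ corresponds to the image of $[C]$ in $H^q(V;F)$. The same holds for compact supports.
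\end{prop}

\begin{proof}
Let $\mc I$ be an injective resolution of $F$, and let $\Gamma_q\subset\Gamma(V;\mc I)$ be the subcomplex of sections supported in some $(n-q)$-allowable set. By Lemma \ref{purity}, $H^l(\Gamma_q)=0$ for $l<q$. By Lemma \ref{vanish} for $Y=V\setminus B$, every $(n-q)$-allowable set $B$ can be enlarged so that $H^l(V\setminus B;F)=0$ for $l\ge q$. So $H^l(\Gamma_q)\to H^l(V;F)$ is surjective for $l=q$ and bijective for $l>q$.

It follows that $\Gamma_q/\Gamma_{q+1}$ has cohomology only in degree $q$. That cohomology is the limit of the groups $H^q_B(V\setminus B';F)$ over allowable pairs, which is $\ic^F_k(V)$ by Lemma \ref{purity}\,(b). The connecting map is $\p$, as one sees on $U$. Let $J^q$ consist of the elements $s\in\Gamma_q$ of degree $q$ with $ds\in\Gamma_{q+1}$. The natural maps $\Gamma(V;\mc I)\leftarrow J\to\ic^F(V)$ are quasi-isomorphisms, since in degree $q$ all three complexes have cohomology $\Image[H^q(\Gamma_q)\to H^q(\Gamma_{q-1})]$. A chain $C$ is the image of a section $s$ that represents $[C]$ and is supported in $|C|$, with $ds$ supported in $|\p C|$.

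Lemma \ref{cut}\,(a) holds for $\ic^F$, because removing $|C|\cap\{f=a\}$ splits the support of $[C]$ into two disjoint closed pieces. So \eqref{compact} holds too, and it gives the statement for compact supports.
\end{proof}

\begin{prop}\label{lifts}
$\ic^-(V)\subset\ic^{F^-}(V)$ and $\ic^+(V)=\ic^{F^+}(V)$.
\end{prop}

\begin{proof}
For closed sets $B'\subset B$, duality in the manifold $\wt X$ gives
\begin{equation}\label{BM}
H^q_B(V\setminus B';P)=H^{cl}_k(\pi\inv(B\setminus B')).
\end{equation}
So a lift $\wt C$ defines a class in this group, with $B=\pi|\wt C|$ and $B'=\pi|\p\wt C|$. If the lift is strict, Lemma \ref{purity}\,(c) lifts the class to $\tau^<P$. We map it to $F^-$ and apply Lemma \ref{purity}\,(b). For an arbitrary lift we map the class to $\tau^>P$, reduce its support to $|C|$ by (b), and lift it to $F^+$ by (c). This proves $\ic^\pm\subset\ic^{F^\pm}$.

Conversely, let $C\in\ic^{F^+}_k(V)$. By Lemma \ref{vanish} there is a weakly $(k-1)$-allowable set $B'\supset|\p C|$ with $H^{q+1}(V\setminus B';P'')=0$, and a weakly $k$-allowable set $B\supset|C|\cup B'$ with $H^q(V\setminus B;P'')=0$. Then $H^{q+1}_B(V\setminus B';P'')=0$. So the image of $[C]$ in $H^q_B(V\setminus B';\tau^>P)$ comes from the group \eqref{BM}. The closure of a cycle representing a preimage is a lift of $C$. The same applies to $\p C$.
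\end{proof}

To compare the other complexes we need a local invariant of chains. Let $F$ be an intermediate complex. Suppose $c>0$ is the largest codimension of a stratum meeting $V$, and let $S$ now denote the set of points of $V$ on strata of codimension $c$. Put $\mu=c-p$ and $e=k-\mu$, so that \eqref{allow} reads $\dim(B\cap S)\le e$. By a \emph{cell} we mean a contractible Nash submanifold. Let $E_k$ be the group of $e$-chains of $S$ with coefficients in $L_S(F)$. Its elements are sections of $L_S(F)$ over finitely many $e$-cells, modulo changes on sets of smaller dimension. Let $E^W_k$ be the subgroup with coefficients in $W_S(F)$.

Let $C\in\ic_k^F(V\setminus S)$, and suppose that the closures $|C|$ and $|\p C|$ in $V$ are $k$-allowable and $(k-1)$-allowable. Choose closed sets $Z'\subset Z\subset S$ with $|C|\cap S\subset Z$ and $|\p C|\cap S\subset Z'$, such that $\dim Z'<e$ and the components of $Z\setminus Z'$ are $e$-cells. These cells have codimension $q-p$ in $S$. The \emph{local class} $\lambda(C)\in E_k$ is the image of $[C]$ under restriction and the Thom isomorphism:
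$$H^q_{|C|}(V\setminus|\p C|;Rj_*j^*F)\to H^q_Z(S\setminus Z';i^*Rj_*j^*F)=\Gamma(Z\setminus Z';L_S(F)).$$
The obstruction to extending $[C]$ across $Z\setminus Z'$ with coefficients in $F$ is the image of $\lambda(C)$ in $H^{q+1}_Z(S\setminus Z';i^!F)=\Gamma(Z\setminus Z';\mc H^{p+1}(i^!F))$. By \eqref{WL} and Lemma \ref{purity}\,(b),
\begin{equation}\label{local}
C\in\ic^F_k(V)\iff\lambda(C)\in E^W_k.
\end{equation}

\begin{prop}\label{compare}
Let $\mc C$ be $\ic$ or $\ic^-$, and let $F$ be an intermediate complex such that $\mc C(V)\subset\ic^F(V)$ for all $V$. Suppose that every odd stratum $S$ has the following property.
\begin{enumerate}
\item[(R)] For every $e$-cell $Z\subset S$ and every $w\in\Gamma(Z;W_S(F))$, there are a neighborhood $N$ of $Z$ and a cycle $C\in\mc C_{e+\mu}(N)$ with $|C|\cap S\subset Z$ and $\lambda(C)=w$.
\end{enumerate}
Then $\mc C(V)\to\ic^F(V)$ is a quasi-isomorphism for all $V$.
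\end{prop}

\begin{proof}
We use induction on the largest codimension $c$ of a stratum meeting $V$. For $c=0$ both complexes consist of all chains. For $c>0$ we keep the notation above. Put $K=\mc C(V\setminus S)$ and $M=\ic^F(V\setminus S)$, and take supports in $V$.

For a closed set $Z\subset S$, let $K^Z\subset K$ be the subcomplex of chains with $|C|\cap S\subset Z$. By Lemma \ref{cut}\,(a), $K/K^Z=\varinjlim\mc C(N\setminus S)$, where $N$ runs over the neighborhoods of $S\setminus Z$ in $V\setminus Z$. The same holds for $M$. By induction, $K^Z\to M^Z$ is a quasi-isomorphism. So is $K^{(e)}\to M^{(e)}$, where the superscript $(e)$ denotes the union over all $Z$ of dimension at most $e$. By Proposition \ref{cousin}, $M/M^Z$ computes $H^*(S\setminus Z;i^*Rj_*j^*F)$. Hence $M^Z/M^{Z'}$ computes $H^*_Z(S\setminus Z';i^*Rj_*j^*F)$, and for $e=k-\mu$ the local class gives isomorphisms
\begin{equation}\label{graded}
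H_k(K^{(e)}/K^{(e-1)})\cong H_k(M^{(e)}/M^{(e-1)})\cong E_k .
\end{equation}

We now apply Deligne's d\'ecalage \cite{deligne}. Let $\widehat K_k$ be the group of $k$-chains $C\in K^{(e)}$ with $\p C\in K^{(e-1)}$, where $e=k-\mu$, and define $\widehat M$ likewise. Since $H_k(\widehat K)=\Image[H_k(K^{(e)})\to H_k(K^{(e+1)})]$, the inclusion $\widehat K\to\widehat M$ is a quasi-isomorphism. By \eqref{graded} both complexes map onto $E/E^W$, and by \eqref{local} the kernel in $\widehat M$ is $\ic^F(V)$. Therefore the kernel $K^W=\widehat K\cap\ic^F(V)$ is quasi-isomorphic to $\ic^F(V)$.

Let $\mc A$ be $A$ or $A^-$, according to the choice of $\mc C$, and put $G_k=K^W_k\cap\mc A_k(V)$. Then $\mc C_k(V)=G_k\cap\p\inv G_{k-1}$. It suffices to prove
\begin{equation}\label{span}
K^W_k=G_k+\p G_{k+1}.
\end{equation}
Indeed, \eqref{span} shows that every cycle of $K^W$ is homologous to a cycle in $G$, and that a cycle in $G$ which bounds in $K^W$ is the boundary of an element of $G$.

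Suppose that $C\in K_k$ and that $Y=|C|\cap S$ has dimension at most $k-1-c/2$. Then $C\in\mc C_k(V\setminus Y)$ by Lemma \ref{cut}\,(a), applied with $Z=|C|\setminus Y$, and so $C\in\mc A_k(V)$ by Lemma \ref{cut}\,(b). If $c$ is even, this gives $G=K^W$. If $c$ is odd, it gives $K^{(e-1)}_k\subset G_k$ and $K^{(e)}_{k+1}\subset G_{k+1}$. By \eqref{graded} it then remains to show that $\lambda(G_k)=E^W_k$.

Given a cell $Z$ and a section $w$, take $N$ and $C$ as in (R). The set $Y=\cl Z\setminus Z$ has dimension less than $e$, and we may assume $N\subset V\setminus Y$. Lemma \ref{cut}\,(a) gives $C'\in\mc C_k(V\setminus Y)$ with $|C'|\subset|C|$ and $C'=C$ near $Z$. In $V$ we have $|C'|\cap S\subset Z\cup Y$ and $|\p C'|\cap S\subset Y$, and $\lambda(C')=w$. By Lemma \ref{cut}\,(b), $C'\in G_k$.
\end{proof}

\section{Intersection pairing}

Two cycles of complementary dimensions are \emph{transverse} if their supports meet only at finitely many points of $U$, where they are submanifolds crossing transversely.

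\begin{thm}\label{duality}
Let $X$ be any real algebraic variety of dimension $n$. There are canonical isomorphisms
$$\ih^{\pm,cl}_k(X)\cong H^{n-k}(X;F^\pm),\qquad\ih^{\pm,c}_k(X)\cong H_c^{n-k}(X;F^\pm).$$
So these groups are finite dimensional and independent of the resolution and the stratification, and they are isomorphic to the homology of any small resolution. Counting the intersection points of transverse cycles defines nonsingular pairings
$$\ih^{-,c}_k(X)\times\ih^{+,cl}_{n-k}(X)\to\Z/2,\qquad\ih^{+,c}_k(X)\times\ih^{-,cl}_{n-k}(X)\to\Z/2.$$
Each of them pulls back to the pairing of \cite{rih} on $\ih^c_k(X)\times\ih^{cl}_{n-k}(X)$.
\end{thm}

\begin{proof}
For $\ih^+$ the isomorphisms are given by Propositions \ref{cousin} and \ref{lifts}. For $\ih^-$ we must also verify (R) for $\mc C=\ic^-$ and $F=F^-$.

Let $S$ be a stratum of dimension $d$ and codimension $2m+1$, let $Z\subset S$ be an $e$-cell, and let $w\in\Gamma(Z;W_S(F^-))$. Put $k=e+m+1$ and $\nu=k+m$. Let $\rho$ be a Nash tubular retraction onto $S$. Take a small neighborhood $N$ of $Z$ in the star of $S$, such that $Y=N\cap\rho\inv(Z)$ is closed in $N$. By Whitney's condition (a) we may assume that $\rho$ is a submersion on each stratum of $N$. Then $Y\cap S=Z$, and
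\begin{equation}\label{slice}
\dim(Y\cap S')\le\nu-\codim S'
\end{equation}
for all strata $S'$. By \eqref{onto}, and since $Z$ is contractible, $w$ comes from $H^m(Z;\tau^<P)$. After shrinking $N$, it comes from a class $\overline w\in H^m(Y;\tau^<P)$. Let $\theta\in H^{d-e}_Y(N)$ be the pullback by $\rho$ of the Thom class of $Z$ in $S$. The product
\begin{equation}\label{product}
\overline w\smile\theta\in H^q_Y(N;\tau^<P)
\end{equation}
maps to $w$ in $H^q_Z(N\cap S;i^*F^-)=\Gamma(Z;W_S(F^-))$.

By Lemma \ref{vanish} with $r=m$, the class $\overline w$ is supported on a $k$-allowable set $Q\subset Y$. So \eqref{product} comes from a class $u\in H^q_Q(N;\tau^<P)$. The image of $u$ in $H^q_Q(N;P)$ is represented by a $k$-cycle of $\pi\inv(Q)$, which is a strict lift of a cycle $C\in\ic^-_k(N)$. By Lemma \ref{purity}\,(a), $[C]$ and $u$ have the same image in $H^q_Q(N;F^-)$. Hence $\lambda(C)=w$, which proves (R).

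Thus $\ic^\pm(V)$ computes $H^*(V;F^\pm)$ for every open $V$, and likewise for compact supports. The assertions on independence and small resolutions follow from Proposition \ref{Fpm}. Since $F^+=(F^-)^\vee$, Verdier duality gives nonsingular pairings. For transverse cycles $C_1$ and $C_2$, the product of $[C_1]$ and $[C_2]$ is supported in $|C_1|\cap|C_2|\subset U$. There it is the usual cup product on a manifold, so the pairing counts the intersection points.

Transverse representatives exist by \cite{rih} (Proposition 1.5). This result provides a semialgebraic stratum-preserving isotopy that makes one cycle transverse to the other in every stratum, and by \eqref{allow} the cycles are then disjoint in the singular strata. We move the cycle that belongs to $\ic^+=\ic^{F^+}$. It stays in this complex and keeps its class, since a stratum-preserving isotopy preserves $F^+$ and acts trivially on its cohomology (\cite{ks}, \S2.7). The pairing of \cite{rih} is defined by the same count.
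\end{proof}

For a fixed fine stratification, the proof defines these pairings on every open set $V$. The next theorem shows that the new groups differ from those of \cite{rih} only when the latter fail to satisfy duality on some open set.

\begin{thm}\label{criterion}
The following are equivalent.

(i) The pairing $\ih^c_k(V)\times\ih^{cl}_{n-k}(V)\to\Z/2$ is nonsingular for all $V$ and $k$.

(ii) The inclusions $\ic(V)\subset\ic^-(V)\subset\ic^+(V)$ are quasi-isomorphisms for all $V$.
\end{thm}

\begin{proof}
By \eqref{compact} and the preceding proof, (ii) implies (i). For the converse we work in the derived category of presheaves on the open semialgebraic sets. Let $\underline F$ denote $V\mapsto R\Gamma(V;F)$. The functor $F\mapsto\underline F$ is fully faithful, since it is right adjoint to sheafification and $\underline F$ sheafifies to $F$. Up to shift, $\underline F^+$ is the presheaf $V\mapsto R\Gamma_c(V;F^-)^*$. So we have morphisms
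$$\ic\to\underline F^-\to\underline F^+\to(\ic^c)^*,$$
and (i) says that their composition is an isomorphism. Hence $\ic$ is a retract of $\underline F^-$ and of $\underline F^+$. The corresponding idempotents of $F^-$ and $F^+$ are the identity on $U$, so they are the identity by Lemma \ref{rigid}.
\end{proof}

\section{Nonisolated singularities}

We return to the groups of McCrory and Parusi\'nski. The stratification in the next theorem need not be fine, so it may have few strata.

\begin{thm}\label{main}
Let $\mc T$ be a stratification of $X$ adapted to a resolution $\pi$. Suppose that each odd stratum $T$ satisfies one of the following conditions.

(a) $\pi$ is small over every singular stratum other than $T$ in the star of $T$.

(b) $W_T(F^+)=0$.

\noindent Then $\ih_k(X)\cong\ih^-_k(X)\cong\ih^+_k(X)$ for compact and for closed supports, and the intersection pairing $\ih^c_k(X)\times\ih^{cl}_{n-k}(X)\to\Z/2$ is nonsingular for all $k$.
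\end{thm}

\begin{proof}
First, $F^-\to F^+$ is an isomorphism, by induction on the codimension of strata. Along an even stratum, or an odd stratum satisfying (b), this follows from \eqref{cone}. Along a stratum satisfying (a), it follows from Proposition \ref{Fpm}\,(d) applied to the star. In particular (b) implies $W_T(F^-)=0$. By Proposition \ref{compare} and Theorem \ref{duality}, it now suffices to prove the following lemma.

\begin{lem}\label{realize}
Let $\mc S$ be a fine refinement of any adapted stratification $\mc T$. Let $S\in\mc S$ be an odd stratum, contained in $T\in\mc T$. If $\dim T=\dim S$, suppose that $T$ satisfies (a) or that $W_T(F^-)=0$. Then $S$ has property \textup{(R)} for $\mc C=\ic$ and $F=F^-$.
\end{lem}

\begin{proof}
Let $\codim S=2m+1$. There is nothing to prove if $W_S(F^-)=0$. This is the case if $m\ge1$ and $\dim T>\dim S$, because then the stalks of $F^-$ on $T$ are in degrees less than $m$. So we may assume that $m=0$, or that $S$ is open in $T$ and (a) holds. In both cases $\pi$ is small over the singular strata $S'\ne S$ of the star of $S$.

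Take $Z$, $w$, $N$, $Y$, $\overline w$ and $\theta$ as in the proof of Theorem \ref{duality}. On $N\setminus S$ we have $F^-=\tau^<P=P$. Since $\mc S$ is fine, every point of $\pi\inv(S)$ lies on a submanifold that $\pi$ maps submersively to a submanifold containing $S$. So $\rho\pi$ is a submersion along $\pi\inv(S)$, and hence on $\pi\inv(N)$ if $N$ is small. Thus $M=\pi\inv(Y)$ is a Nash manifold of dimension $\nu=k+m$, with Thom class $\pi^*\theta$. By \eqref{slice} and smallness,
\begin{equation}\label{smalldim}
\dim(M\cap\pi\inv(S'))<\nu-\tfrac12\codim S'
\end{equation}
for all singular strata $S'\ne S$.

We represent the image of $\overline w$ in $H^m(Y;P)=H^m(M)$ by a Nash cycle, adapting the method of Kucharz \cite{kucharz} (\emph{cf.}\ \cite{rih}, Proposition 3.5) to the noncompact manifold $M$. By Shiota's theorem (\cite{shiota}, VI.2.1), $M$ is Nash diffeomorphic to the interior of a compact Nash manifold with boundary. The double $M'$ of that manifold is a compact Nash manifold containing $M$ as an open set, and $H^m(M')\to H^m(M)$ is surjective. By Thom's theorem (\cite{thom}, III.2), the Poincar\'e dual of an extension of $\overline w$ is represented by a smooth map $g$ from a compact $k$-manifold to $M'$. We may take $g$ transverse to a Whitney stratification of $M'$ compatible with the sets $M\cap\pi\inv(S')$. This condition is open. So by the Nash--Tognoli theorem and Nash approximation (\cite{bcr}, 14.1.10 and 8.9.7), we may also assume that $g$ is a Nash map.

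Let $\Gamma=g\inv(M)$. The Nash map $\pi g:\Gamma\to N$ is proper, so $C=(\pi g)_*[\Gamma]$ is a cycle with $\Sigma C=\emptyset$, by Lemma \ref{nash}\,(b). Transversality and \eqref{smalldim} give
$$\dim(\pi g(\Gamma)\cap S')<k-\tfrac12\codim S'$$
for the singular strata $S'\ne S$, and $\pi g(\Gamma)\cap S\subset Z$. Thus $\pi g(\Gamma)$ is $k$-allowable, and $C\in\ic_k(N)$. The class of $g_*[\Gamma]$ in $H^{cl}_k(M)=H^q_Y(N;P)$ is the image of \eqref{product}. On $N\setminus S$ it is also the image of $[C]$, by Lemma \ref{purity}\,(a) for the set $\pi g(\Gamma)$. Therefore $\lambda(C)=w$.
\end{proof}

Theorem \ref{main} follows.
\end{proof}

\begin{cor}\label{types}
Let $X$ be a variety of type $\Omega$.

(a) If $\Omega$ contains no pair $2\le c'<c$ with $c$ odd, then the pairing $\ih^c_k(X)\times\ih^{cl}_{n-k}(X)\to\Z/2$ is nonsingular.

(b) If $\Omega$ contains no pair $c'<c$ with $c'$ even and $c$ odd, then $\ih^-_k(X)\cong\ih^+_k(X)$, so these groups are self-dual.
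\end{cor}

\begin{proof}
(a) The other singular strata in the star of an odd stratum have codimension 1. The fibers of $\pi$ over them are finite, since $\dim\pi\inv(X\setminus U)<n$. So Theorem \ref{main}\,(a) applies.

(b) The union of $U$ and the odd strata is open, and $F^-\cong F^+$ there by Proposition \ref{Fpm}\,(d). The isomorphism extends over the even strata by \eqref{cone}.
\end{proof}

\section{Counterexamples}

We show that both parts of Corollary \ref{types} are sharp.

\begin{thm}\label{counter}
Let $2\le c'<c$ with $c$ odd. There is a compact irreducible variety $X$ of pure dimension $c$ and type $\{c',c\}$ such that the intersection pairing on $\ih_*(X)$ is singular, with the following further properties.

(a) If $c'$ is even, then $\ih^-_*(X)\to\ih^+_*(X)$ is not an isomorphism. Indeed, no self-dual constructible complex on $X$ restricts to the Goresky--MacPherson sheaf on the complement of the point strata.

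(b) If $c'$ is odd, then $\ih^-_*(X)\cong\ih^+_*(X)$, so $\ih_*(X)\to\ih^-_*(X)$ is not an isomorphism.
\end{thm}

Part (a) uses the parity obstruction of \cite{rih2}. In part (b) there is a self-dual intermediate complex, and the obstruction comes from arc-symmetry itself.

\begin{proof}
Put $n=c=2m+1$. Let $X$ be a compact $n$-dimensional variety with an adapted stratification $\mc T$ of type $\{c',c\}$, and let $X_0$ be the set of its point strata. Fix a fine refinement. The strata of codimension $c'$ have no other singular strata in their stars, so $F^-=F^+$ on $X\setminus X_0$. For $x\in X_0$, let $W_x\subset W_x(F^-)\subset W_x(F^+)$ be the space of local classes of the $(m+1)$-cycles of $\ic$ defined near $x$.

\begin{lem}\label{defect}
If $W_x\ne W_x(F^+)$ for some $x\in X_0$, then the intersection pairing on $\ih_*(X)$ is singular.
\end{lem}

\begin{proof}
Define $F$ by a triangle $F\to F^-\to\bigoplus_x(W_x(F^-)/W_x)[-m]$, where the last term is supported on $X_0$. Then $F$ is an intermediate complex with $W_x(F)=W_x$. An $(m+1)$-chain of $\ic$ has $x\notin\Sigma C$, so it is a cycle near $x$. Hence $\ic\subset\ic^F$ by \eqref{local}. Property (R) holds on $X_0$ by definition, and elsewhere by Lemma \ref{realize}. So $\ih_k(X)=H^{n-k}(X;F)$, and the pairing is induced by the composition $F\to F^-\to F^+\to F^\vee$. By \eqref{cone}, the cone of this morphism is nonzero and supported on a finite set. Its cohomology is therefore nonzero.
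\end{proof}

\medskip
(a) Let $c'=2b$ and $a=c-c'$, an odd number. Let
$$\wt X=\proj^{2b}\times\proj^{a-1}\times S^1.$$
We use homogeneous coordinates $[z:u:v]$ on $\proj^{2b}$, with $u,v\in\R^b$, and the function $t=\cos\psi$ on $S^1$. By Lemma \ref{blowdown} there is a variety $Y$ obtained from $\proj^{a-1}\times S^1$ by collapsing each of the two components of $\{t=0\}$ to a point. Let
$$\Delta=\{t=0\}\cup\{u_ru_s=t\,v_rv_s\text{ for all }r,s\}\subset\wt X,$$
and let $\pi:\wt X\to X$ be the blow-down along the projection $\Delta\to Y$. For $t>0$ the fiber of $\Delta$ is the union $\Delta_+$ of the two $b$-planes $u=\pm\sqrt t\,v$. For $t<0$ it is the point $[1:0:0]$. Rescaling $u$ trivializes these families. So the two collapsed points, the components of the rest of $Y$, and the components of $X\setminus Y$ form an adapted stratification of type $\{c',c\}$. The link of a collapsed point $x$ is
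$$\proj^{a-1}\times\bigl((\proj^{2b}/\Delta_+)\sqcup\proj^{2b}\bigr).$$

The middle intersection homology group of $\proj^{2b}/\Delta_+$ is the image of
$$H_b(\proj^{2b}\setminus\Delta_+)\to H_b(\proj^{2b})\to H^{cl}_b(\proj^{2b}\setminus\Delta_+).$$
The first map is zero, since the generator of $H_b(\proj^{2b})$ has nonzero intersection number with a $b$-plane. By classical duality, the intersection homology Euler characteristic of $\proj^{2b}/\Delta_+$ is even. Since $\chi(\proj^{2b})=\chi(\proj^{a-1})=1$, that of the link is odd.

If $G$ extends the Goresky--MacPherson sheaf across $i:\{x\}\to X$, this number equals $\chi(i^*G)-\chi(i^!G)$. If $G\cong G^\vee$, then $\chi(i^!G)=-\chi(i^*G)$, and the number is even. So there is no such $G$. On $X\setminus X_0$ all singular strata are even, so $F^-$ and $F^+$ restrict to the Goresky--MacPherson sheaf. Hence $W_x(F^-)\ne W_x(F^+)$. Now \eqref{cone} and Lemma \ref{defect} give the remaining assertions.

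\medskip
(b) Let $c'=2b+1$ and $m=b+h$, so $b,h\ge1$. Write $\T^r=(S^1)^r$. On $\T^2$ consider $f(\xi,\eta)=\cos\xi+\cos\eta$. Its critical values are $0$ and $\pm2$. For $0<\delta<2$ the sets $\{f>\delta\}$ and $\{f<-\delta\}$ are discs. The zero set of $f$ is the union of the two circles $\alpha_\pm=\{\eta=\pi\pm\xi\}$, and mod 2 we have $\alpha_\pm\cdot\alpha_+=0$. The zero set also contains the closed curve $\gamma=\{\eta=\pi-|\xi|\ ;\ |\xi|\le\pi\}$, which has two corners, and $\gamma\cdot\alpha_+=1$.

Let
$$\wt X=\T^2\times\T^{2b-1}\times\T^{2h-1}\times S^1,$$
with $t=2\cos\psi$ on the last factor. There are four values of $\psi$ for which $t\in\{0,\pm2\}$. Let $Y$ be obtained from $\T^{2h-1}\times S^1$ by collapsing each of these four levels to a point. Let $\Delta\subset\wt X$ be the union of the four levels and the hypersurface $\{t=f\}$, and let $\wt X\to X$ be the blow-down along the projection $\Delta\to Y$. Since $f$ is a trivial bundle over $(-2,0)$ and over $(0,2)$, we obtain as before an adapted stratification $\mc T$ of type $\{c',c\}$. By Corollary \ref{types}\,(b), $\ih^-_*(X)\cong\ih^+_*(X)$.

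Write $\T^{2b-1}\times\T^{2h-1}=H_1\times H_2$, where $H_1=\T^b\times\T^{h-1}$ and $H_2=\T^{b-1}\times\T^h$. Both tori have dimension $m-1$. Let $x$ be a collapsed level with $t=0$. It has conical neighborhoods $N$ whose preimages are $\T^2\times H_1\times H_2\times(-\epsilon,\epsilon)$, with last coordinate $t$. For $y\in H_2$ and $0<\delta<\epsilon$, the compact $m$-cycle
$$\zeta=\alpha_+\times H_1\times\{y\}\times\{\delta\}$$
misses $\Delta$. So it lies in $N\setminus Y$, where $F^-$ is the constant sheaf. Evaluation on $\zeta$ is a linear form $\kappa$ on $L_x(F^-)=H^m(N\setminus\{x\};F^-)$, independent of $y$, $\delta$ and $\epsilon$. By Lemma \ref{defect}, it suffices to show that $\kappa$ is nonzero on $W_x(F^-)$ and zero on $W_x$.

The $(m+1)$-cycle $\gamma\times\{\mathrm{pt}\}\times H_2\times(-\epsilon,\epsilon)$ meets $\Delta$ only where $t=0$. So its image in $N$ is $(m+1)$-allowable for $\mc T$. By Lemma \ref{purity}\,(c) its class lifts to $H^m(N;\tau^<P)$, and this gives an element of $W_x(F^-)$ on which $\kappa$ has the value $\gamma\cdot\alpha_+=1$.

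Now let $C\in\ic_{m+1}(N)$ be a cycle. For small $\epsilon$ we have $\Sigma C=\emptyset$. By Lemma \ref{nash}, the strict transform of $C$ is $g_*[\Gamma]$ for a proper Nash map $g$ whose image lies over $|C|$. By \eqref{allow}, the set $|C|\cap(Y\setminus\{x\})$ has dimension at most $h$, so its projection to the factor $\T^h$ has finite generic fibers. Choose $y\in H_2$ generic. The fiber of $\Gamma\to H_2$ over $y$ is a Nash surface $\Gamma_y$, with a Nash map $u:\Gamma_y\to\T^2$ and a proper function $t$. The zeros of $\varphi=t-f\circ u$ with $t\ne0$ lie over a finite subset of $Y\setminus\{x\}$. So after decreasing $\epsilon$ we have
$$\varphi\inv(0)\subset\{t=0\}\cap u\inv(\alpha_+\cup\alpha_-).$$
We discard the components of $\Gamma_y$ on which $\varphi$ vanishes identically; they lie in $\{t=0\}$. Choose $\delta$ so that $\pm\delta$ are regular values of $t$. Then $\kappa(\lambda(C))=u_*[t=\delta]\cdot\alpha_+$.

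The compact 2-chain $\{|t|\le\delta,\ \varphi\ge0\}$ has boundary
$$\Gamma_0+\{t=\delta,\ \varphi>0\}+\{t=-\delta,\ \varphi>0\},$$
where $\Gamma_0$ is the curve across which $\varphi$ changes sign. The circles of $\{t=-\delta,\ \varphi>0\}$ are mapped by $u$ into the disc $\{f<-\delta\}$, and those of $\{t=\delta,\ \varphi<0\}$ into the disc $\{f>\delta\}$. So $u_*[t=\delta]=u_*[\Gamma_0]$ in $H_1(\T^2)$. The generic order of vanishing of $\varphi$ is constant along each analytic branch of its zero set, which is compact. Hence $\Gamma_0$ is a sum of analytically parametrized closed curves. By analytic continuation, $u$ maps each of them into $\alpha_+$ or into $\alpha_-$. Therefore $u_*[\Gamma_0]\cdot\alpha_+=0$, and $\kappa$ vanishes on $W_x$.
\end{proof}

\begin{cor}\label{ns}
Let $0\le s<n$. The pairing $\ih^c_k(X)\times\ih^{cl}_{n-k}(X)\to\Z/2$ is nonsingular for all $k$ and all purely $n$-dimensional varieties with $\dim\operatorname{Sing}X\le s$ if and only if $s=0$, or $s=1$ and $n$ is even.
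\end{cor}

\begin{proof}
Take a resolution that is an isomorphism off $\operatorname{Sing}X$. If $s=0$, then $X$ has type $\{n\}$. If $s=1$, then off a finite subset of $\operatorname{Sing}X$ the Whitney conditions hold and the resolution is a bundle over $\operatorname{Sing}X$, so $X$ has type $\{n-1,n\}$. Thus Corollary \ref{types}\,(a) applies in the two cases stated.

For odd $n\ge3$, Theorem \ref{counter} with $c'=n-1$ gives a counterexample with $\dim\operatorname{Sing}X\le1$. For even $n\ge4$, let $X_1$ be this variety in dimension $n-1$, and let $X=X_1\times S^1$, with the product resolution and stratification. Then $\dim\operatorname{Sing}X\le2$. The odd strata are two circles $T$, and the computation of the link above shows that $L_T(F^-)$ has rank one. By \eqref{rank}, $W_T(F^-)=0$ and $W_T(F^+)=\Z/2$. Lemma \ref{realize} and Proposition \ref{compare} give $\ih_k(X)=H^{n-k}(X;F^-)$. By \eqref{cone}, the cone of $F^-\to F^+$ is a shifted constant sheaf on the two circles. Its cohomology is nonzero, so the pairing is singular.
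\end{proof}

\section{Appendix: pseudoboundaries and blowing down}

We restate the results of \cite{rih} (\S7) in the form used above.

\begin{lem}\label{nash}
Let $C$ be a $k$-chain in an open subset $V$ of a variety $X$.

(a) There are a Nash $k$-manifold $\Gamma$ and a proper Nash map $g:\Gamma\to V\setminus\Sigma C$, with image $|C|\setminus\Sigma C$, such that $C=g_*[\Gamma]$ on $V\setminus\Sigma C$. In particular $|\p C|\subset\Sigma C$.

(b) If $\Gamma$ is a Nash $k$-manifold and $g:\Gamma\to V$ is a proper Nash map, then $\Sigma(g_*[\Gamma])=\emptyset$.

(c) If $|C|\cap U$ is dense in $|C|$, the strict transform $\wt C=\cl\pi\inv(|C|\cap U)$ satisfies $\Sigma\wt C\subset\pi\inv(\Sigma C)$.

(d) If $f$ is a Nash function and $a$ is generic, then $\Sigma(C\cap\{f=a\})\subset\Sigma C\cap\{f=a\}$.
\end{lem}

\begin{proof}
(a) By \cite{rih} (Lemma 7.2) there is a resolution $\sigma$ of the Zariski closure of $|C|$ such that $\Sigma C$ is the image of the topological boundary of the strict transform of $|C|$ by $\sigma$. Let $\Gamma$ be the part of this strict transform over $V\setminus\Sigma C$.

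(b) We may assume that $\Gamma$ is bounded in some $\R^l$. Let $B$ be the closure of the graph of $g$ in $\R^l\times X$. Over $V$ it equals the graph, which is a Nash submanifold, so $\Sigma B$ has no point over $V$. The projection $\phi$ to $X$ is regular, and it is proper on $B$. By \cite{rih} (Proposition 7.5), $\Sigma(\phi_*B)\subset\phi(\Sigma B)$.

(c) This is \cite{rih} (Lemma 4.5\,(i)), whose proof does not use smallness: an analytic arc in $\wt X$ projects to an analytic arc in $X$, and $\pi$ is bijective over $U$.

(d) Take $g$ as in (a), and apply (b) to the regular level set $(fg)\inv(a)$.
\end{proof}

The last lemma is a compact case of the algebraic blowing down of Akbulut and King (\cite{ak}, \S2.6).

\begin{lem}\label{blowdown}
Let $\wt X$ be a compact variety, let $\Delta$ be a subvariety, and let $\phi:\Delta\to Y$ be a regular map onto a variety $Y$. There are a compact variety $X\supset Y$ and a regular surjection $\pi:\wt X\to X$ that extends $\phi$ and restricts to an isomorphism $\wt X\setminus\Delta\to X\setminus Y$.
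\end{lem}

\begin{proof}
Embed $\wt X$ in a unit sphere. Let $Y=g\inv(0)\subset\R^l$ and $\Delta=f\inv(0)\subset\wt X$, with $f$ and $g$ polynomials, and extend $\phi$ to a regular map $\wt X\to\R^l$. The function $h=f^2+(g\circ\phi)^2$ vanishes exactly on $\Delta$. Put $\pi(z)=(\phi(z),f(z),h(z),h(z)z)$. Let $X$ be the set of points $(y,v,s,w)$ such that $s=v^2+g(y)^2$ and $|w|^2=s^2$, and such that either $s=0$, or $w/s\in\wt X$ and $\pi(w/s)=(y,v,s,w)$. This set is algebraic, and its part with $s=0$ is $Y\times\{0\}$. On the rest, $w/s$ is a regular inverse of $\pi$.
\end{proof}

\end{document}
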